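\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\cH{{\mathcal H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{const}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{On $s$-connected hypergraphs with no long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large $n$, the maximum number of edges in an $n$-vertex $2$-connected $r$-uniform hypergraph with no Berge cycle of length at least $k$ is known when $k\ge 2r+2$, and in that range higher connectivity does not lower it. We study the range $k\le 2r$, where the answer does depend on the connectivity. For $s^2<k\le 2r$, we prove that an $s$-connected hypergraph of this kind has at most $\lfloor\frac{k-1}{s}\rfloor\frac{n}{r-s+1}+O(1)$ edges, which is sharp up to the additive constant. The proof covers all cases with $s=2$ and all but finitely many triples $(r,k,s)$ with $s\ge 3$. When $s$ divides $k-1$, we obtain the exact maximum for infinitely many $n$. The main tool is a sharp hypergraph analogue of Fan's theorem on long paths between two given vertices.
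\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

An {\em $r$-graph} $\cH$ is a family of distinct $r$-element subsets, called edges, of a finite vertex set. We write $e(\cH)$ for the number of edges.

\begin{definition}
A {\bf Berge path} of length $\ell$ is a sequence $v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$ for each $i$. A {\bf Berge cycle} of length $\ell\ge 2$ is defined in the same way, except that $v_\ell=v_0$.
\end{definition}

\begin{definition}
The {\bf incidence bigraph} $I(\cH)$ is the bipartite graph that joins each edge of $\cH$ to the vertices it contains. We call $\cH$ {\bf $s$-connected} if $I(\cH)$ is $s$-connected.
\end{definition}

The points of a bigraph will be called {\em nodes}. The words {\em vertex} and {\em edge} are reserved for the nodes of its two parts. The {\em length} of a path or a cycle in a bigraph is the number of its nodes that are edges. With this convention, the cycles of length $\ell$ in $I(\cH)$ are the Berge cycles of length $\ell$ in $\cH$. For a set $R$ of nodes, $u(R)$ is the number of vertices in $R$.

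\subsection{Graphs without long cycles}

Erd\H{o}s and Gallai~\cite{EG} showed that an $n$-vertex graph with circumference less than $k$ has at most $(k-1)(n-1)/2$ edges. Kopylov found the exact bound for $2$-connected graphs.

\begin{thm}[Kopylov~\cite{Kopy}]
Let $n\ge k\ge 5$ and $t=\lfloor (k-1)/2\rfloor$. A $2$-connected $n$-vertex graph with circumference less than $k$ has at most $\max_{a\in\{2,t\}}\left\{\binom{k-a}{2}+a(n-k+a)\right\}$ edges.
\end{thm}

For large $n$ the extremal graph is $t$-connected, so assuming $s$-connectivity with $3\le s\le t$ does not improve the bound. A companion result deals with paths whose ends are prescribed.

\begin{thm}[Fan~\cite{Fan}]\label{fan}
Let $x,y$ be two vertices of a $2$-connected graph. If the other vertices have average degree $d$, then there is an $x,y$-path of length at least $d$.
\end{thm}

\subsection{Hypergraphs without long Berge cycles}

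Analogues of the Erd\H{o}s--Gallai theorem for Berge cycles were proved in~\cite{EGMSTZ,FKL1,GLSZ,KL}. F\"uredi, Kostochka and Luo proved an analogue of Kopylov's theorem for $k\ge 4r$, and Zhao, Gerbner and Zhou extended it to $k\ge 2r+2$.

\begin{thm}[F\"uredi, Kostochka and Luo~\cite{FKL2}; Zhao, Gerbner and Zhou~\cite{ZGZ}]\label{largek}
Let $k\ge 2r+2\ge 8$ and $t=\lfloor (k-1)/2\rfloor$, and let $n$ be sufficiently large. A $2$-connected $n$-vertex $r$-graph with no Berge cycle of length at least $k$ has at most $\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}$ edges.
\end{thm}

The extremal hypergraph is $r$-connected, which is the most that an $r$-graph can be. So here too, connectivity beyond $2$ makes no difference.

For $k\le 2r$ this hypergraph is no longer $2$-connected, and much less was known. For $k<r$ there is the following bound.

\begin{thm}[Kostochka and Luo~\cite{KL}]
Let $4\le k<r$. A $2$-connected $n$-vertex $r$-graph with no Berge cycle of length at least $k$ has at most $\max\{k-1,\frac{k}{2r-k+2}(n-1)\}$ edges.
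\end{thm}

The parallel problem for Berge paths in connected hypergraphs has now been treated in all ranges of $k$; see~\cite{LL,ZBGTW,ZGZ}. Li and Luo~\cite{LL}, who settled its last range, pointed out that the cycle problem remains open for small $k$. They asked whether certain hypergraphs built from small parts, with each cycle meeting at most two parts, are extremal. For $r<k\le 2r$ even the coefficient of $n$ appears not to have been known. We know of no earlier sharp bound for $s$-connected $r$-graphs with $s\ge 3$ and $k\le 2r$.

\section{Results}

\subsection{$s$-connected hypergraphs without long Berge cycles}

We consider integers $r,k,s$ such that
\begin{equation}\label{range}
s\ge 2,\qquad s^2<k\le 2r,\qquad\mbox{and}\qquad r\ge 1000s\ \mbox{ if }s\ge 3 .
\end{equation}
Since $r>s^2/2$, the last condition excludes only finitely many triples. The condition $k>s^2$ is discussed in Section~\ref{remarks}. Our main result gives the coefficient of $n$ for every connectivity.

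\begin{thm}\label{main}
Let $r,k,s$ satisfy~\eqref{range}. There is a constant $C=C(r,k)$ such that every $s$-connected $n$-vertex $r$-graph $\cH$ with no Berge cycle of length at least $k$ satisfies
\[
e(\cH)\le \left\lfloor\frac{k-1}{s}\right\rfloor\frac{n}{r-s+1}+C .
\]
\end{thm}

When $s$ divides $k-1$, we also find the best additive term.

\begin{thm}\label{exact}
If, in addition, $s$ divides $k-1$ and $n$ is sufficiently large, then
\[
e(\cH)\le \frac{k-1}{s}\cdot\frac{n-s}{r-s+1}.
\]
\end{thm}

In particular, for $2$-connected $r$-graphs and odd $k$ with $5\le k<2r$, the bound is $\frac{(k-1)(n-2)}{2(r-1)}$. Throughout the paper we put
\[
j=\left\lfloor\frac{k-1}{s}\right\rfloor\qquad\mbox{and}\qquad \lambda=\frac{j}{r-s+1}.
\]
By~\eqref{range}, $s\le j\le r-s+1$, and the second inequality is strict when $s\ge 3$.

The next construction shows that both theorems are sharp. For $s=2$, constructions of this type appear in~\cite{FKL2,LL}.

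\begin{const}\label{flower}
Let $n=s+m(r-s+1)$ with $m\ge s$. Take disjoint sets $A=\{x_1,\ldots,x_s\}$ and $P_1,\ldots,P_m$ with $|P_i|=r-s+1$. The $i$th {\em petal} consists of $P_i$, the $s$ {\em basic} edges $(P_i\cup A)-x_h$ for $1\le h\le s$, and $j-s$ further $r$-subsets of $P_i\cup A$ that contain $A$. The first petal receives $k-1-sj$ more edges of the latter kind.
\end{const}

This $r$-graph has $\lambda(n-s)+k-1-sj$ edges. A cycle meets at most $s$ petals, so its length is at most $k-1$. In each petal, $P_i$ and the basic edges form an $s$-connected bigraph that is joined to $A$ by a matching of size $s$. Hence, after we delete fewer than $s$ nodes, each remaining node is still connected to $A$, and an untouched petal connects what is left of $A$. So the $r$-graph is $s$-connected.

When $j\ge 3$, all other large $n$ are obtained by enlarging at most $r-s$ of the sets $P_i$ by one vertex each. For an enlarged set $P$ and $s\ge 3$, use the basic edges $P\cup\{x_h,\ldots,x_{h+s-3}\}$, with indices modulo $s$. For $s=2$, use the three basic edges $P$, $P-v_1+x_1$ and $P-v_2+x_2$, where $v_1\neq v_2$ are in $P$. Each enlarged petal is completed to $j$ edges as before, and the same checks apply. Thus for $k\ge 7$ the maximum in Theorem~\ref{main} is $\lambda n+O(1)$ for all large $n$.

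\subsection{Berge paths between two given vertices}

The proofs rest on a hypergraph counterpart of Theorem~\ref{fan}, which holds for all $n$.

\begin{thm}\label{paths}
Let $2\le p\le r-1$, and let $\cH$ be a $2$-connected $n$-vertex $r$-graph with $e(\cH)>\frac{p(n-2)}{r-1}$. Then any two vertices of $\cH$ are joined by a Berge path of length greater than $p$.
\end{thm}

Construction~\ref{flower} with $s=2$ and $k=2p+1$ shows that the bound is sharp. The statement fails for $p=r$, as one sees by gluing complete $r$-graphs on $r+1$ vertices along two vertices.

\section{Proof outline}

A large $s$-connected hypergraph with bounded circumference contains many identical {\em pieces} attached to the same set $A$ of vertices. Deleting one of them preserves $s$-connectivity. So it is enough to show that a piece with $u$ vertices outside $A$ has at most $\lambda u$ edges.

In Section~\ref{secpaths} we prove a general form of Theorem~\ref{paths}. It implies that a dense piece contains long paths between many pairs of vertices of $A$. A cycle can visit $A$ in any order and use a different copy of the piece for each step. In Section~\ref{secpieces} we choose a good order and derive the bound for pieces. The main difficulty is that $A$ may have far more than $s$ vertices, in which case an edge may have very few vertices outside $A$. Section~\ref{secmain} completes the proofs of Theorems~\ref{main} and~\ref{exact}.

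\section{Paths with prescribed ends}\label{secpaths}

\begin{lemma}\label{ratio}
Let $x,y$ be two vertices of a bigraph $G$, and let $K=G-x-y$. Let $1\le p\le d$ be integers such that all $x,y$-paths have length at most $p$. Let $F$ be a nonempty set of edges, each lying on an $x,y$-path. Assume one of the following:
\begin{itemize}
\item[\rm(A)] each edge of $F$ has at least $d$ neighbors in $K$;
\item[\rm(B)] $G+xy$ is $2$-connected, $p\ge 2$, each edge of $F$ has at least $d-1$ neighbors in $K$, those with exactly $d-1$ are adjacent to both $x$ and $y$, and any two edges of $F$ together have at least $d$ neighbors in $K$.
\end{itemize}
Then $|F|\le p\,u(K)/d$. If {\rm(A)} holds and $x$ has a single neighbor $e_0$, with $e_0\notin F$, then $|F|+1\le p\,u(K)/d$.
\end{lemma}

Theorem~\ref{paths} is case (B) with $G=I(\cH)$ and $d=r-1$. As in the inductive proofs for graphs in~\cite{EG,Fan}, we move the ends of the path inward and split the graph at separating pairs. The step from $d$ to $d-1$ in (B) needs an additional argument, Claim~\ref{noshort}.

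\subsection{Frames}

A {\em frame} is a quadruple $(Q_1,Q_2,R,F')$ with the following properties.
\begin{itemize}
\item $Q_1$ is an $x,\alpha$-path and $Q_2$ is a $y,\beta$-path. They are disjoint and may be single nodes. We write $Q=Q_1\cup Q_2$.
\item $R$ is a set of nodes disjoint from $Q$, and $F'$ is a nonempty subset of $F\cap R$.
\item Each edge of $F'$ has all its neighbors in $R\cup Q$ and lies on an $\alpha,\beta$-path with interior in $R$.
\end{itemize}
Let $h$ be the number of edges in $Q$, let $\nu\in\{0,1,2\}$ be the number of edges among $\alpha$ and $\beta$, and put $W=u(R)-\nu$. Then $h\le p-1$, and $Q$ has $h-\nu$ vertices in $K$.

Call an edge of $F'$ {\em short} if it has exactly $d-1$ neighbors in $K$ and is adjacent to every vertex of $Q$. Short edges occur only in case (B). By the assumptions,
\begin{equation}\label{deg}
\parbox{13.5cm}{\em a short edge has $d-h+\nu-1$ neighbors in $R$; any other edge of $F'$, and any two edges of $F'$ together, have at least $d-h+\nu$ neighbors in $R$.}
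\end{equation}
A frame is {\em exceptional} if $h=p-1$ and $F'$ consists of a single short edge.

\begin{claim}\label{noshort}
If $h=p-1$ and $|F'|\ge 2$, then no edge of $F'$ is short.
\end{claim}

\begin{proof}
Suppose $e\in F'$ is short, and let $e'\in F'-e$. Extend $Q$ through $R$ to an $x,y$-path $P$ containing $e'$. Since $h=p-1$, the path $P$ has length $p$, and $P\cap R$ consists of $e'$ and $\nu$ vertices. Likewise, there is an $\alpha,\beta$-path whose interior consists of $e$ and $\nu$ vertices of $R$.

Suppose one of the latter vertices, $z$, is not on $P$. By symmetry, $z$ is adjacent to the edge $\alpha$. Let $z'$ be the vertex before $\alpha$ on $Q_1$. Replacing $z',\alpha$ by $z',e,z,\alpha$ lengthens $P$, a contradiction. So all $\nu$ of these vertices are on $P$, and therefore $e$ is adjacent to every vertex of $P$.

As $P$ has $p-1<d$ vertices in $K$, some vertex $v\notin P$ is adjacent to an edge $\sigma\in\{e,e'\}$. Since $G+xy$ is $2$-connected, there is a path $S$ that starts with $\sigma,v$, ends at a node of $P+e$ other than $\sigma$, and has no inner node in $P+e$. We find an $x,y$-path containing $v$ and all vertices of $P$. Its length exceeds $p$, which is a contradiction.

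{\bf Case 1:} $S$ joins $e$ to a node $\tau\in P$. By symmetry, $\tau\ne y$. Follow $P$ from $x$ to $\tau$ and then $S$ to $e$. Go to the first vertex after $\tau$ on $P$, and follow $P$ to $y$.

{\bf Case 2:} $S$ joins $e'$ to a node $\tau\in P$. By symmetry, $\tau$ comes after $e'$. If it comes immediately after $e'$, insert $S$ into $P$. Otherwise, follow $P$ from $x$ to the vertex before $e'$, and pass through $e$ to the last vertex before $\tau$. Then follow $P$ backward to $e'$, follow $S$ to $\tau$, and follow $P$ to $y$.
\end{proof}

\subsection{The induction}

Put $\rho_h=(p-h)/(d-h)$. For $h\le p-2$ we have
\begin{equation}\label{rho}
\rho_{h+1}\le\rho_h\qquad\mbox{and}\qquad 1+\rho_{h+1}(z-1)\le \rho_h z\quad\mbox{for all }z\ge d-h .
\end{equation}
The first inequality holds because $p\le d$. The second is an equality for $z=d-h$, and so it follows from the first.

\begin{claim}\label{framebound}
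Every frame that is not exceptional satisfies $|F'|\le\rho_h W$.
\end{claim}

\begin{proof}
We use induction on $|R|$. If $F'$ is a single short edge, then $d-h\ge p-h\ge 2$, and~\eqref{deg} gives $\rho_hW\ge 2(d-h-1)/(d-h)\ge 1$. Otherwise $W\ge d-h$, so $\rho_hW\ge p-h$. We may therefore assume that $|F'|>p-h$. In particular, $|F'|\ge 2$.

For a neighbor $\gamma\in R$ of $\alpha$, let $G_\gamma$ be the union of all $\gamma,\beta$-paths in $G[R+\beta]$. Choose $\gamma$ so that $|F'\cap G_\gamma|$ is maximum. This maximum is positive.

\medskip
{\bf Case 1:} $F'\subseteq G_\gamma$. Then $(Q_1+\gamma,Q_2,R-\gamma,F'-\gamma)$ is a frame. If $\gamma$ is a vertex, then $h$, $W$ and $F'$ are unchanged, and we are done by induction. If $\gamma$ is an edge, the new parameters are $h+1$ and $W-1$. The new frame is not exceptional, since otherwise $|F'|\le 2=p-h$. By induction and~\eqref{rho},
\[
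|F'|\le 1+\rho_{h+1}(W-1)\le\rho_hW .
\]

{\bf Case 2:} Some $g\in F'$ is not in $G_\gamma$. Let $M$ be the component of $G[R]-G_\gamma$ containing $g$. The graph $G_\gamma+\gamma\beta$ has no cut node. So if a path through $M$ joined two nodes of $G_\gamma$, it would lie on a $\gamma,\beta$-path in $G[R+\beta]$. Hence $M$ has at most one neighbor in $G_\gamma$.

It follows that $M$ has exactly one neighbor $w$ in $G_\gamma$, and that an $\alpha,\beta$-path with interior in $R$ can meet $M$ only by entering from $\alpha$ and leaving through $w$. If $\gamma'$ is the second node of such a path through $g$, then $g,w\in G_{\gamma'}$. By the choice of $\gamma$, this gives $F'\cap G_\gamma\ne\{w\}$. Therefore both
\[
F_1=F'\cap M\qquad\mbox{and}\qquad F_2=F'\setminus(M+w)
\]
are nonempty.

Each edge of $F_2$ lies in $G_\gamma$ or in another component of the same kind as $M$. So it has no neighbor in $M$, and it lies on an $\alpha,\beta$-path with interior in $R\setminus M$. Thus $(Q_1,Q_2,R\setminus M,F_2)$ is a frame. It is not exceptional by Claim~\ref{noshort}, and so
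\begin{equation}\label{F2}
|F_2|\le\rho_h\,(W-u(M)).
\end{equation}

Now extend $Q_2$ along a $\beta,w$-path in $G_\gamma$ to a path $Q_2'$. Then $(Q_1,Q_2',M,F_1)$ is a frame, say with parameters $h'\ge h$ and $\nu'$. We check that it is not exceptional. If $h'=h$, this follows from Claim~\ref{noshort}, because an edge that is short in the new frame is short in the old one. If $h'>h$, then the $\beta,w$-path contains a vertex other than $w$. That vertex has no neighbor in $M$, so the new frame has no short edge. By induction,
\[
|F_1|\le\rho_{h'}(u(M)-\nu')\le\rho_h\,u(M).
\]
If $w\notin F'$, this and~\eqref{F2} finish the proof.

Suppose $w\in F'$. Then $h'>h$ and $\nu'\ge 1$, and all neighbors of $g$ in $R$ lie in $M$. If $\beta$ is an edge, then $\nu\ge 1$. If $\beta$ is a vertex, then $g$ is not adjacent to $\beta$, so $g$ is not short in the old frame. In both cases~\eqref{deg} gives $u(M)\ge d-h$. By~\eqref{rho},
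\[
|F_1|+1\le 1+\rho_{h+1}(u(M)-1)\le\rho_h\,u(M),
\]
and again we are done by~\eqref{F2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ratio}]
The frame $(x,y,K,F)$ has $h=\nu=0$ and is not exceptional, so $|F|\le\rho_0\,u(K)$. For the last statement, use the frame $(xe_0,y,K-e_0,F)$, which has $h=\nu=1$ and no short edge. Since $u(K)\ge d$, we get $|F|+1\le 1+\rho_1(u(K)-1)\le\rho_0\,u(K)$.
\end{proof}

\section{Pieces}\label{secpieces}

\subsection{Definitions and basic facts}

\begin{definition}
Let $A$ be a set of vertices of an $r$-graph $\cH$, and let $K$ be a component of $I(\cH)-A$ whose neighborhood is $A$. We call $K$ an {\bf $s$-piece} if $K$ contains a vertex and, for each set $S$ of fewer than $s$ nodes, every node of $K-S$ is joined to $A$ by a path avoiding $S$. The elements of $A$ are the {\bf attachments} of $K$.
\end{definition}

For an $s$-piece $K$ we write $a=|A|$ and $u=u(K)$, and we let $f$ be the number of edges in $K$. By the definition, $a\ge s$, and each vertex of $K$ lies in at least $s$ edges.

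For distinct $x,y\in A$, let $w(x,y)\ge 1$ be the greatest length of an $x,y$-path with interior in $K$. The {\em weight} of a sequence of distinct attachments is the sum of $w$ over its consecutive pairs. In a {\em cyclic} sequence, which has at least two terms, the last and first terms also count as consecutive. Let $c(K)$ be the greatest weight of a cyclic sequence. Clearly $c(K)\ge a$. If $a$ copies of $K$ are glued along $A$, the result has a cycle of length $c(K)$.

The goal of this section is the following lemma.

\begin{lemma}\label{piece}
Let $r,k,s$ satisfy~\eqref{range}, and let $K$ be an $s$-piece with $c(K)\le k-1$.
\begin{itemize}
\item[\rm(i)] We have $f\le\lambda u$.
\item[\rm(ii)] Suppose $k-1=sj$ and $f=\lambda u$, and let $p=j-a+s$. Then $p\ge 2$, and any two attachments are the ends of a sequence of weight at least $k-1-p$.
\end{itemize}
\end{lemma}

A {\em split} of an $s$-piece is a pair $(X,Y)$ of disjoint nonempty subsets of $A$ with $|A\setminus(X\cup Y)|\le s-2$. Its {\em value} is the maximum of $w(x,y)$ over $x\in X$ and $y\in Y$. Let $G(X,Y)$ be obtained from $K$ by adding a vertex $x^*$ adjacent to the edges that meet $X$ and a vertex $y^*$ adjacent to the edges that meet $Y$. The value of the split is the greatest length of an $x^*,y^*$-path.

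\begin{claim}\label{split}
Let $(X,Y)$ be a split with value $p$. Then $G(X,Y)+x^*y^*$ is $2$-connected and $p\ge 2$. If $p\le r-a+1$, then $f\le pu/(r-a+1)$.
\end{claim}

\begin{proof}
Neither $x^*$ nor $y^*$ is a cut node, since $K$ is connected. For a node $z$ of $K$, apply the definition of an $s$-piece to $S=(A\setminus(X\cup Y))+z$; it shows that $z$ is not a cut node either. So every node lies on an $x^*,y^*$-path. As $K$ contains a vertex, $p\ge 2$.

Each edge has at least $r-a$ neighbors in $K$, with equality only if it contains $A$. Two distinct edges together have at least $r-a+1$. Hence Lemma~\ref{ratio}(B) applies with $d=r-a+1$.
\end{proof}

Call an attachment {\em shared} if it lies in at least two edges of $K$, and {\em private} otherwise.

\begin{claim}\label{insert}
Let $x,y,z$ be distinct attachments. Then $w(x,z)+w(z,y)\ge w(x,y)+1$. If $z$ is shared, then $w(x,z)+w(z,y)\ge w(x,y)+2$.
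\end{claim}

\begin{proof}
Let $e_x$ and $e_y$ be the first and last edges of a longest $x,y$-path through $K$. Extend the interior of this path to a spanning tree of $K$, and let $\delta$ be half the graph distance in this tree. The tree path between edges $e$ and $e'$ has length $\delta(e,e')+1$.

Let $e$ and $e'$ be edges containing $z$, distinct if $z$ is shared. By the four-point inequality for trees, we may name them so that
\[
\delta(e_x,e)+\delta(e',e_y)\ge\delta(e_x,e_y)+\delta(e,e').
\]
Hence $w(x,z)+w(z,y)\ge w(x,y)+1+\delta(e,e')$.
\end{proof}

\subsection{Proof of Lemma~\ref{piece} for $s=2$}

We show by induction on $a$ that every $2$-piece with $c(K)\le 2r-1$ satisfies
\begin{equation}\label{two}
f\le \frac{t\,u}{r-1},\qquad\mbox{where }t=\lfloor c(K)/2\rfloor .
\end{equation}

Suppose first that $a\ge 3$ and there are private attachments $x\in e$ and $z\in e'$ with $e\neq e'$ and $e-x\ne e'-z$. Identify $x$ with $z$. The edges of $K$ remain distinct $r$-sets, and we obtain a $2$-piece $K'$ with the same $f$ and $u$. Each cyclic sequence of $K'$ gives a cyclic sequence of $K$ of at least the same weight: the new vertex is replaced by $x$, by $z$, or by both. If both are used, the pair $x,z$ adds at least $1$ to the weight. If not, we gain at least $1$ by inserting a missing one, by Claim~\ref{insert}. Hence $c(K')\le c(K)-1$, and~\eqref{two} follows by induction. In this case the inequality is strict when $c(K)$ is even.

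Now assume that there is no such pair. Choose an attachment $x$, private if possible. Let $p\ge 2$ be the value of the split $(\{x\},A-x)$, and let $w(x,y)=p$. We will find an integer $b\ge 2$ such that
\begin{equation}\label{seq}
\mbox{\em some sequence of $b$ attachments from $x$ to $y$ has weight at least $p+2(b-2)$.}
\end{equation}
Closing this sequence gives $2p+2(b-2)\le c(K)$, so $p\le t-b+2\le r-b+1$. We will also check that Lemma~\ref{ratio} bounds $f$ with $d=r-b+1$. This gives
\begin{equation}\label{chain}
\frac fu\le\frac{p}{r-b+1}\le\frac{t-b+2}{r-b+1}\le\frac{t}{r-1},
\end{equation}
which is~\eqref{two}. Let $a'$ be the number of shared attachments.

\medskip
{\bf Case 1:} $a=2$, or all attachments are shared. Put $b=a$. Inserting the other attachments one at a time between $x$ and $y$ gives~\eqref{seq}, by Claim~\ref{insert}. The first inequality in~\eqref{chain} is Claim~\ref{split}.

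\medskip
{\bf Case 2:} $a\ge 3$, there are private attachments, and they all lie in one edge $e_0$. Then $a'\ge 1$, since otherwise $e_0$ separates the vertices of $K$ from $A$. Put $b=a'+1$. Inserting $a'-1$ shared attachments other than $y$ gives~\eqref{seq}. There are edges other than $e_0$, and each has at least $r-a'=r-b+1$ neighbors in $K$. The only neighbor of $x$ is $e_0$, so the last statement of Lemma~\ref{ratio} applies.

\medskip
{\bf Case 3:} $a\ge 3$, and at least two edges contain private attachments. By our assumption, $e-x'=e'-z'$ whenever $x'\in e$ and $z'\in e'$ are private and $e\ne e'$. So each edge contains at most one private attachment. Put $b=a'+2$. Every edge has at least $r-b+1$ neighbors in $K$, and Lemma~\ref{ratio}(A) applies.

If $y$ is private, inserting all shared attachments gives~\eqref{seq}. If $y$ is shared, let $z\ne x$ be private. The edges containing $x$ and $z$ agree in all other vertices, so $w(z,y)=p$ and $w(x,z)\ge 2$. Inserting the other $a'-1$ shared attachments into $x,z,y$ gives~\eqref{seq}.

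\medskip
This proves (i). For (ii), let $k-1=2j$ and $f=\lambda u$. Then $c(K)=2j$ and equality holds in~\eqref{two}. So we are in one of Cases 1--3, and~\eqref{chain} gives $p=j-b+2$. The cyclic sequence obtained from~\eqref{seq} already has weight $2j$, so $b=a$ by Claim~\ref{insert}. Thus $p=j-a+2\ge 2$ and $k-1-p=p+2(a-2)$.

For the pair $x,y$, the required sequence is given by~\eqref{seq}. If there are other pairs, then $a\ge 3$. Since $b=a$, no edge contains two private attachments, so $w\ge 2$ on all pairs. Any pair other than $\{x,y\}$ forms the ends of an ordering of $A$ in which $x$ and $y$ are consecutive. This ordering has weight at least $p+2(a-2)$.\qed

\subsection{Proof of Lemma~\ref{piece} for $s\ge 3$}

Let $p$ be the least value of a split, and let $(X,Y)$ be a split with this value. Let $\Gamma$ be the graph on $A$ in which $x$ and $y$ are adjacent if $w(x,y)\ge p$. Every split is crossed by an adjacent pair, so $\Gamma$ is $(s-1)$-connected. By Dirac's theorem~\cite{Dirac}, a $2$-connected graph of order $a$ and minimum degree at least $s-1$ has a cycle on at least $\min\{a,2s-2\}$ vertices. Hence
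\begin{equation}\label{dirac}
\min\{a,2s-2\}\cdot p\le c(K).
\end{equation}
Also, $c(K)\le k-1\le sj+s-1<(s+1)j$, because $j\ge s$.

\medskip
{\bf Case 1:} $a\le 2s-2$. Then $p\le (k-1)/a\le r-a+1$, and Claim~\ref{split} gives $f/u\le p/(r-a+1)$.

If $a=s$, then $p\le j$ and so $f\le\lambda u$. Equality forces $p=j$. Since $\Gamma$ is complete, every ordering of $A$ then has weight at least $(s-1)j$, as required in (ii).

In all remaining cases we show that $f<\lambda u$. If $a=s+1$, then $p\le j-1$, and $(j-1)/(r-s)<\lambda$. If $a\ge s+2$, then $ap<(s+1)j$ and
\[
a(r-a+1)\ge(s+2)(r-s-1)\ge(s+1)(r-s+1).
\]
Dividing the first inequality by the second gives $p/(r-a+1)<\lambda$.

\medskip
{\bf Case 2:} $a\ge 2s-1$. By~\eqref{dirac}, $p\le\lfloor 3j/4+1/2\rfloor\le 5j/6$, where the last step uses $j\ge 3$. Call an edge {\em light} if it contains at most $r/20$ attachments, {\em heavy} if it contains more than $7r/10$, and {\em medium} otherwise. Let $f_1,f_2,f_3$ be the numbers of light, medium and heavy edges.

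Lemma~\ref{ratio}(A), applied to the light edges in $G(X,Y)$ with $d=\lceil 19r/20\rceil$, gives
\begin{equation}\label{light}
f_1\le\frac56\cdot\frac{20}{19}\cdot\frac{ju}{r}\le 0.88\,\frac{ju}{r}.
\end{equation}

For the other edges we use the following observation.
\begin{equation}\label{alt}
\parbox{13.5cm}{\em If a path of length $q$ in $K$ joins two edges that each contain at least $b\ge 2$ attachments, then $(b-1)q\le k-1$.}
\end{equation}
Indeed, choose disjoint sets of $\lfloor b/2\rfloor$ attachments from the two edges, and take a cyclic sequence that alternates between them.

Suppose there is a medium edge. Then $k-1\ge a>r/20$. By this and~\eqref{alt}, every path of $K$ whose ends are medium edges, including a path of one node, has length at most $21(k-1)/r<42$. Add to $K$ two vertices adjacent to all medium edges, and apply Lemma~\ref{ratio}(A) to these edges with $d=\lceil 3r/10\rceil$. Since $k-1<4sj/3$ and $r\ge 1000s$, we get
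\begin{equation}\label{medium}
f_2\le\frac{70(k-1)u}{r^2}\le 0.095\,\frac{ju}{r}.
\end{equation}

\begin{claim}\label{heavy}
$f_3\le 7u/r$.
\end{claim}

\begin{proof}
The piece has at least three edges. So if $f_3\le 2$, then some edge is not heavy, and $u\ge 3r/10\ge f_3r/7$.

Let $f_3\ge 3$. By~\eqref{alt}, every path of $K$ between two heavy edges has length $2$. Considering a spanning tree of $K$, we see that all heavy edges contain a common vertex $z\in K$. No two of them are joined by a path in $K-z$, since such a path could be continued through $z$ to a third heavy edge. So the heavy edges lie in distinct components of $K-z$.

Suppose two of these components are single edges $B+z$ and $B'+z$. Then $B$ and $B'$ are distinct $(r-1)$-subsets of $A$. List $B\cap B'$, and then list the elements of $B\setminus B'$ and $B'\setminus B$ alternately. This cyclic sequence has at least $r$ terms, and $w\ge 2$ on each consecutive pair. So $c(K)\ge 2r$, a contradiction.

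Hence at least $f_3-1$ of these components contain a vertex. Each of them contains a second edge, which is not heavy, and so has at least $3r/10-1$ vertices. Thus $u\ge(f_3-1)(3r/10-1)\ge f_3r/7$.
\end{proof}

If there is a heavy edge, then $4sj/3>k-1\ge a>700s$, so $j>525$. Claim~\ref{heavy} then gives $f_3\le 0.015\,ju/r$. Together with~\eqref{light} and~\eqref{medium}, this yields $f\le 0.99\,ju/r<\lambda u$.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{exact}}\label{secmain}

Dirac~\cite{Dirac} proved that the longest path in a $2$-connected graph is bounded in terms of the circumference. So there is an $L=L(k)$ such that, in a $2$-connected bigraph with no cycle of length at least $k$, every path has at most $L$ nodes. Put $N=2L+r$. The next lemma is a standard argument for graphs of bounded tree-depth; see~\cite{NO}.

\begin{lemma}\label{copies}
There is a constant $B=B(r,k)$ with the following property. Let $s\ge 2$, and let $G=I(\cH)$, where $\cH$ is an $s$-connected $r$-graph with no Berge cycle of length at least $k$. If $G$ has more than $B$ nodes, then it contains $N$ $s$-pieces with the same set $A$ of attachments, isomorphic by maps that fix $A$, such that $|A|\le L$. Each of these pieces $K$ has at most $B$ nodes and satisfies $c(K)\le k-1$. Moreover, $G-K$ is the incidence bigraph of an $s$-connected $r$-graph.
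\end{lemma}

\begin{proof}
Choose a sufficiently fast growing sequence $1=B_0<B_1<\cdots<B_L=B$. Take a depth-first search tree of $G$. The {\em height} of a node is its greatest distance to a descendant, and it is less than $L$. Call a node of height $i$ {\em large} if its subtree has more than $B_i$ nodes. The root is large and the leaves are not.

Let $v$ be a large node of least height $i$. The subtrees of its children have at most $B_{i-1}$ nodes each, so there are at least $B_i/B_{i-1}$ of them. Each spans a component of $G-T$, where $T$ is the tree path from the root to $v$. The number of types of such components, up to isomorphisms that fix $T$ and preserve the two parts, is bounded in terms of $B_{i-1}$ and $L$. So if $B_i$ is large enough, then $N$ of them have the same type.

Let $A\subseteq T$ be their common neighborhood. Since $N>r$ and each edge has $r$ neighbors, $A$ consists of vertices. The components are not single edges, because the edges of $\cH$ are distinct. So they contain vertices, and they are $s$-pieces because $G$ is $s$-connected. As $N\ge|A|$, the graph $G$ has a cycle of length $c(K)$, and thus $c(K)\le k-1$.

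No edge outside $K$ has a neighbor in $K$, so $G-K$ is the incidence bigraph of an $r$-graph. Suppose a set $S$ of fewer than $s$ nodes separates $G-K$. Since $N>r\ge s$, some other copy of $K$ is disjoint from $S$. So $A\setminus S$ lies in one component of $G-K-S$. Then $S$ also separates $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Starting from $G=I(\cH)$, delete pieces given by Lemma~\ref{copies} one at a time, until at most $B$ nodes remain. By Lemma~\ref{piece}(i), each deleted piece has $f\le\lambda u$. Hence $e(\cH)\le\lambda n+B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Run the same process. It has at least $(n-B)/B$ steps. A piece with $f<\lambda u$ has $f\le\lambda u-1/(r-s+1)$. If all deleted pieces are of this kind, then for large $n$,
\[
e(\cH)\le\lambda n+B-\frac{n-B}{B(r-s+1)}<\lambda(n-s).
\]

So assume that some deleted piece has $f=\lambda u$. Let $A$ be its set of attachments, $a=|A|$, and $p=j-a+s$. Its $N$ copies are disjoint subgraphs of the original graph $G$. By Lemma~\ref{piece}(ii) and the inequalities $a\ge s$ and $j\le r-s+1$,
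\begin{equation}\label{last}
2\le p\le r-a+1\qquad\mbox{and}\qquad \frac{p}{r-a+1}\le\lambda .
\end{equation}

Let $P$ be a path in $G$ that joins two vertices of $A$ and has no inner node in $A$. It has at most $L$ nodes, so it misses at least $L\ge a$ of the copies. By Lemma~\ref{piece}(ii), these copies and $A$ contain a path of length at least $k-1-p$ between the ends of $P$. The two paths form a cycle, so $P$ has length at most $p$.

By~\eqref{last}, $a<r$, so every component of $G-A$ contains a vertex. Each component is therefore an $s$-piece with at most $a$ attachments, and each of its splits has value at most $p$. By Claim~\ref{split} and~\eqref{last}, a component with $u'$ vertices has at most $\lambda u'$ edges. Summing over the components, we get $e(\cH)\le\lambda(n-a)\le\lambda(n-s)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

\begin{enumerate}
\item The condition $k>s^2$ is natural: if $k\le s^2$ and $r\ge s^3$, then only finitely many $s$-connected $r$-graphs have no Berge cycle of length at least $k$. By Lemma~\ref{copies}, it suffices to show that no $s$-piece has $c(K)<s^2$. For $s=2$ this holds because every split has value at least $2$. For $s\ge 3$, such a piece would have $a<s^2$ and, by~\eqref{dirac}, a split of value at most $s-1$. Claim~\ref{split} would give $f<(s-1)u/(r-s^2)\le su/r$. But each vertex lies in at least $s$ edges, so $f\ge su/r$.

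\item We determine the exact maximum only when $s$ divides $k-1$ and $r-s+1$ divides $n-s$. Otherwise the additive constant remains open. It would be interesting to know whether Construction~\ref{flower} is optimal for large $n$ whenever $k<2r$. For $s=2$ and $k=2r$ it is not, since its first petal can hold all $r+1$ possible edges.

\item We expect that the assumption $r\ge 1000s$ can be dropped from Theorem~\ref{main}. It is used mainly for pieces with at least $2s-1$ attachments, and we have not tried to optimize it.

\item Lemma~\ref{copies} gives very large values of $C$ and of the threshold for $n$. The constant $C$ cannot always be small: an example in~\cite{FKL2}, a complete $r$-graph on $k-2$ vertices with petals of two edges, has more than $\binom{k-2}{r}$ edges on few vertices. Our method does not address the question of F\"uredi, Kostochka and Luo~\cite{FKL2} about small $n$.
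\end{enumerate}

\end{document}
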